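\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\join}{\bigvee}
\newcommand{\meet}{\bigwedge}
\newcommand{\lo}{^{\triangledown}}
\newcommand{\up}{^{\vartriangle}}
\newcommand{\sub}{\subseteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
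\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Definable operations on stable set lattices\\ and the limits of Fine's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldblatt extended Fine's canonicity theorem to polarity-based structures whose stable set lattices carry first-order definable complete normal operators and dual operators. We determine how far this hypothesis on the operations can be weakened. Among all hypotheses asserting preservation of binary or directed joins, or of binary or filtered meets, in specified sets of coordinates, we identify exactly those under which the theorem holds. Some of them call for a canonical extension that is lower in certain coordinates and upper in others. Under each of the remaining hypotheses, the generated variety can have a member with no completion in the variety at all. In particular, an operator may fail to be complete in one coordinate, but not in two. With no hypothesis beyond monotonicity, the variety still contains the canonical extension of each of its smooth members.
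\end{abstract}

\section{Introduction}

Fine \cite{fine} proved that the modal logic of an elementary class of Kripke frames is valid in its canonical frames. Goldblatt turned this into a theorem about varieties of Boolean algebras with operators \cite{gold89}, and later carried it over to lattices \cite{gold18} and to lattices with operators \cite{gold20}. In the non-distributive setting the role of a frame is played by a structure $P$ based on a polarity, and that of its powerset algebra by the lattice $P^+$ of stable sets, with additional operations defined by first-order formulas. The main theorem of \cite{gold20} concerns a class $\cS$ of such structures that is closed under ultraproducts. It says that the variety generated by $\{P^+:P\in\cS\}$ is closed under canonical extensions, provided that each additional operation preserves all joins in each coordinate or all meets in each coordinate.

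That proviso is automatic for the Kripke modalities, but it excludes many definable operations. Topological closure, defined from a base of open sets, preserves only finite joins. A graded modality preserves directed joins but not binary ones. It is natural to ask whether the proviso can be dropped, and if not, what should replace it.

The closest earlier results involve MacNeille completions. Gehrke, Harding and Venema \cite{ghv} embedded the canonical extension of a monotone lattice expansion into the MacNeille completion of a saturated elementary extension. They deduced that closure of a variety under MacNeille completions implies closure under canonical extensions. Their method applies when each operation on the completion is the lower or the upper MacNeille extension of its restriction, and the proviso serves in \cite{gold20} to guarantee this. An extension of the polarity semantics to operations with order-reversing coordinates is indicated in \cite{goldmorph}. Yamamoto \cite{yama} proved a version of Fine's theorem for monotonic neighbourhood frames, whose algebras are Boolean and have one monotone unary operation.

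Here we treat definable operations that need be neither of the two MacNeille extensions. By a \emph{profile} we mean a list of requirements on a monotone operation, each saying that it preserves binary joins, binary meets, directed joins or filtered meets, jointly in some set of coordinates. Call a coordinate \emph{continuous} if it occurs in a requirement of one of the last two kinds. We prove the following (Theorems \ref{main} and \ref{dichotomy}).
\begin{quote}\em
Fine's theorem holds for the definable operations of a given profile if, and only if, every set of one or two non-continuous coordinates lies within a single requirement of binary join or binary meet preservation.
\end{quote}
For the positive half we introduce \emph{mixed} canonical extensions of operations. The negative half does not depend on how operations are extended: we exhibit a member of the generated variety that cannot be embedded into any complete member. We also determine exactly the profiles for which the usual lower or upper canonical extension will do (Theorem \ref{standard}). Thus in the theorem of \cite{gold20} normality can be omitted, completeness can be omitted in one coordinate of each operator, and preservation of directed joins alone is enough in the other coordinates. Completeness cannot be omitted in two coordinates.

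Section 2 recalls canonical extensions and defines the mixed ones. Section 3 introduces definable operations and their profiles. Section 4 computes the action of a definable operation on a canonical extension lying inside a product of ultraproducts. Section 5 proves the canonicity theorem, and Section 6 shows that its conditions on profiles are necessary.

\section{Complete extensions}

All lattices are bounded, and homomorphisms preserve the bounds. We write $\LL^\partial$ for the order dual of $\LL$, and put $\LL^1=\LL$. An \emph{order type} is a sequence $\ep\in\{1,\partial\}^n$, and $\LL^\ep$ is the product of the lattices $\LL^{\ep_i}$. An $n$-ary operation \emph{has order type $\ep$} if it is isotone as a map $\LL^\ep\to\LL$. \emph{The arguments of such an operation will always be ordered as in $\LL^\ep$.} So in an order-reversing coordinate the meanings of join and meet, of $0$ and $1$, and of the words `closed' and `open' below, are interchanged. With this convention, an \emph{operator} preserves binary joins in each coordinate separately. It is \emph{complete} if it preserves non-empty joins, and \emph{normal} if it preserves $0$, in each coordinate. \emph{Dual operators} are defined using meets.

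Let $\Om$ be a set of finitary operation symbols, each with an order type. A \emph{monotone $\Om$-lattice} is a lattice $\LL$ with an operation $\f^\LL$ of the given order type for each $\f\in\Om$. These algebras form a variety.

If $\LL$ is a sublattice of a complete lattice, the meets of subsets of $\LL$ are called \emph{closed} and their joins \emph{open}. The complete lattice is a \emph{canonical extension} of $\LL$ if it is
\begin{itemize}
\item \emph{dense}: each element is a join of closed elements and a meet of open ones; and
\item \emph{compact}: a filter $\cF$ and an ideal $\cI$ of $\LL$ intersect whenever $\meet\cF\le\join\cI$.
\end{itemize}
We use these facts from \cite{gh}. Each lattice $\LL$ has a canonical extension $\LL^\sg$, unique up to isomorphism over $\LL$. The construction commutes with order duals and finite products, so $(\LL^\ep)^\sg=(\LL^\sg)^\ep$. Each homomorphism $h\colon\B\to\LL$ extends to a map $h^\sg\colon\B^\sg\to\LL^\sg$ that preserves all joins and meets and is surjective if $h$ is.

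In indices of joins and meets, $a,b,c$ will range over tuples from the lattice being extended, $p,r$ over closed tuples, and $q,s$ over open tuples. The \emph{lower} and \emph{upper} canonical extensions of an operation $f$ of order type $\ep$ are
\[
f\lo(x)=\join_{p\le x}\ \meet_{a\ge p}f(a),\qquad
f\up(x)=\meet_{q\ge x}\ \join_{b\le q}f(b).
\]
If they are equal, $f$ is \emph{smooth}.

Now let $J$ be a set of coordinates. Write a tuple as $(x,y)$, where $x$ is its part in $J$. We define two \emph{mixed} extensions of $f$:
\begin{align*}
f^{\sharp J}(x,y)&=\join_{p\le x}\ \meet_{q\ge y}\ \join_{b\le q}\ \meet_{a\ge p}f(a,b),\\
f^{\flat J}(x,y)&=\meet_{q\ge y}\ \join_{p\le x}\ \meet_{a\ge p}\ \join_{b\le q}f(a,b).
\end{align*}
Both extend $f$ and have order type $\ep$. Both equal $f\lo$ when $J$ contains all the coordinates, and $f\up$ when $J$ is empty. The next result is known in these extreme cases \cite{gh}.

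\begin{lemma}\label{natural}
Let $f$ and $k$ be operations of order type $\ep$ on $\B$ and $\LL$, and let $h\colon(\B,f)\to(\LL,k)$ be a homomorphism. Then $h^\sg$ is a homomorphism from $(\B^\sg,f^{\sharp J})$ to $(\LL^\sg,k^{\sharp J})$, and likewise for $\flat J$.
\end{lemma}

\begin{proof}
The map $h^\sg$, acting coordinatewise, preserves closed and open tuples. We need two observations.

(i) If $p$ is closed and $h^\sg p\le a'$, with $a'$ from $\LL$, then $ha\le a'$ for some $a\ge p$ from $\B$. This follows by compactness, since $h^\sg p=\meet_{a\ge p}ha$.

(ii) If $p'$ is closed and $p'\le h^\sg x$, then $p'\le h^\sg p$ for some closed $p\le x$. Indeed, put $p=\meet\{a:p'\le ha\}$, so that $p'\le h^\sg p$. For any open $q\ge x$ we have $p'\le\join_{b\le q}hb$, so by compactness $p'\le hb$ for some $b\le q$. Then $p\le b\le q$. By density, $p\le x$.

In the formulas for $k^{\sharp J}(h^\sg x,h^\sg y)$ and $k^{\flat J}(h^\sg x,h^\sg y)$, the expression following each join or meet sign is isotone in the index of that sign. By (i), (ii) and their duals, the four indices can therefore be restricted to $h^\sg p$, $h^\sg q$, $ha$ and $hb$, where $p\le x$, $q\ge y$, $a\ge p$ and $b\le q$. The result follows because $k(ha,hb)=hf(a,b)$ and $h^\sg$ preserves all joins and meets.
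\end{proof}

\section{Definable operations over polarities}

A \emph{polarity-based structure} $P$ is a first-order structure with distinguished unary relations $X,Y$ and a distinguished relation $R\sub X\times Y$. It may have further elements and relations. For $A\sub X$ and $B\sub Y$ put
\[
\rho A=\{y\in Y:\forall x\in A\ xRy\},\qquad
\lambda B=\{x\in X:\forall y\in B\ xRy\}.
\]
The sets $\lambda B$ are called \emph{stable}. They form a complete lattice $P^+$ under inclusion. Each stable set is a join of sets $\lambda\rho\{x\}$ and an intersection of sets $\lambda\{y\}$.

Following \cite{gold20}, take a family $\Phi=\{\varphi_\f:\f\in\Om\}$ of first-order formulas with one free variable. If $\f$ is $n$-ary, $\varphi_\f$ may contain $n$ new unary relation symbols, and it defines
\[
\f^{P^+}(A_1,\dots,A_n)=\{x\in X:\langle P,A_1,\dots,A_n\rangle\models\varphi_\f[x]\}.
\]
A class $\cS$ of similar polarity-based structures will be called a \emph{$\Phi$-class} if it is closed under ultraproducts and, for each $P\in\cS$, these functions restrict to operations making $P^+$ a monotone $\Om$-lattice. From now on $P^+$ denotes that algebra. We put $\cS^+=\{P^+:P\in\cS\}$ and write $\V_\cS$ for the variety generated by $\cS^+$.

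Let $J$ be a set of coordinates of an operation $f$. We say that $f$ preserves a certain kind of join or meet \emph{in $J$} if every map $\prod_{i\in J}\LL^{\ep_i}\to\LL$ obtained from $f$ by fixing the other arguments does so. A \emph{profile} $\tau$ consists of an order type and a set of \emph{requirements}, each having one of the forms
\begin{center}
$f$ preserves binary joins in $J$,\qquad $f$ preserves directed joins in $J$,\\
$f$ preserves binary meets in $J$,\qquad $f$ preserves filtered meets in $J$.
\end{center}
Directed and filtered sets are non-empty. Requirements in the left column are \emph{binary}, and are expressible by equations. A requirement in the right column holds in $J$ iff it holds in each single coordinate from $J$.

A set of coordinates is \emph{covered} if it is included in the set $J$ of a single binary requirement of $\tau$. We call $\tau$
\begin{itemize}
\item \emph{lower}, if $\{i,j\}$ is covered whenever $i$ and $j$ occur in no directed join requirement;
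\item \emph{upper}, if $\{i,j\}$ is covered whenever $i$ and $j$ occur in no filtered meet requirement;
\item \emph{admissible}, if $\{i,j\}$ is covered whenever $i$ and $j$ occur in no requirement of either of these kinds.
\end{itemize}
In each clause $i=j$ is allowed. Lower and upper profiles are admissible. If all requirements concern single coordinates, then admissibility says that at most one coordinate is non-continuous, and that binary joins or binary meets are preserved in any such coordinate.

\begin{example}\label{examples}
Complete operators have a lower profile, and complete dual operators an upper one. So the operations of \cite{gold20} are included. An operator that is complete in all but one coordinate also has a lower profile, as does any operation preserving directed joins.

If $X=Y$ and $R$ is the inequality relation, then $P^+$ is the powerset of $X$. Let $P$ also have elements that index a base for a topology on $X$, with the membership relation. Closure is then a definable operator that need not be complete. The operation taking $(A,A')$ to $X$ if $A$ meets the closure of $A'$, and to $\emptyset$ otherwise, is a definable operator that is complete in its first coordinate. So it has a lower profile.
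\qed
\end{example}

Fix an admissible profile $\tau$. Let $D$ be the set of coordinates occurring in its directed join requirements, $F$ the set of other coordinates occurring in its filtered meet requirements, and $Z$ the set of all remaining coordinates. For $Q\sub Z$, let $f_Q$ be the $n$-ary operation obtained from $f$ by replacing the arguments in $Z-Q$ by $0$. Let $\cQ$ consist of those $Q\sub Z$ in which no two distinct coordinates occur together in a binary join requirement. Let $\cQ_\lor$ consist of the members of $\cQ$ that are included in the set $J$ of a binary join requirement, and put $\cQ_\land=\cQ-\cQ_\lor$.

\begin{lemma}\label{decomp}
If $f$ has the order type of $\tau$ and satisfies its binary requirements, then $f=\join_{Q\in\cQ}f_Q$. Moreover $f_Q$ preserves binary joins in $Z$ if $Q\in\cQ_\lor$, and binary meets in $Z$ if $Q\in\cQ_\land$.
\end{lemma}

\begin{proof}
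Write $a[c/i]$ for the tuple $a$ with its $i$-th entry changed to $c$. If distinct $i,j\in Q$ occur together in a binary join requirement, then $a=a[0/i]\lor a[0/j]$ gives $f_Q=f_{Q-\{i\}}\lor f_{Q-\{j\}}$. Applying this repeatedly to $f=f_Z$ expresses $f$ as a join of operations $f_Q$ with $Q\in\cQ$. As every $f_Q$ is below $f$, the first assertion follows.

The second is immediate if $Q\in\cQ_\lor$ or $Q=\emptyset$, since $f_Q$ does not depend on the coordinates in $Z-Q$. For any other $Q\in\cQ$, admissibility implies that each set $\{i,j\}\sub Q$ is covered by a binary meet requirement. For $i\ne j$ we then have $f_Q(a)=f_Q(a[1/i])\land f_Q(a[1/j])$. By iteration $f_Q(a)=\meet_{i\in Q}f_Q(a^i)$, where $a^i$ results from $a$ by putting $1$ in all the coordinates in $Q-\{i\}$. The map $a\mapsto f_Q(a^i)$ depends on no coordinate in $Z$ except $i$, and it preserves binary meets in that one. So each of these maps preserves binary meets in $Z$, and hence so does their meet.
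\end{proof}

We can now define the canonical extension appropriate to $\tau$:
\begin{equation}\label{ftau}
f^\tau=\join_{Q\in\cQ_\lor}(f_Q)^{\sharp D}\ \lor\ \join_{Q\in\cQ_\land}(f_Q)^{\flat(D\cup Z)}.
\end{equation}
It extends $f$ whenever Lemma \ref{decomp} applies. It is preserved by the maps $h^\sg$, by Lemma \ref{natural}.

\section{Ultraproducts of polarity-based structures}

Let $\cS$ be a $\Phi$-class, and $U$ an ultrafilter on a set $K$. Given $P_k\in\cS$ for $k\in K$, taking ultraproducts of stable sets gives a map
\[\textstyle
\theta\colon\prod_U(P_k^+)\longrightarrow\big(\prod_U P_k\big)^+ .
\]
Stability, inclusion, the lattice operations and the operations indexed by $\Om$ are all first-order expressible. So by \L o\'s's theorem $\theta$ is an embedding of $\Om$-lattices, as in \cite[Theorem 4.2]{gold20}. Its image contains all the sets $\lambda\rho\{x\}$ and $\lambda\{y\}$, and so is join-dense and meet-dense. We need a version of this for direct products.

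\begin{lemma}\label{product}
If $\A$ is a direct product of members of $\cS^+$, then any ultrapower $\A^U$ is isomorphic to a join-dense and meet-dense subalgebra of a direct product $\M$ of members of $\cS^+$.
\end{lemma}

\begin{proof}
Let $\A=\prod_{i\in I}P_i^+$. Choose a set $T$ of representatives for the functions $K\to I$ modulo $U$. For $t\in T$ put $\M_t=(\prod_U P_{t(k)})^+$, which is in $\cS^+$, and let $\M=\prod_{t\in T}\M_t$. Map the class of $\alpha\in\A^K$ to the element of $\M$ whose $t$-th component is $\theta(\langle\alpha(k)(t(k)):k\in K\rangle^U)$. This is a homomorphism $\A^U\to\M$. It is injective, for if $\alpha(k)\ne\beta(k)$ for almost all $k$, then there is a $t\in T$ such that $\alpha(k)$ and $\beta(k)$ differ at $t(k)$ for almost all $k$.

Fix $t\in T$ and an element $u=\theta(\langle u_k:k\in K\rangle^U)$ of $\M_t$. Let $\alpha(k)$ have value $u_k$ at $t(k)$ and $0$ elsewhere. Distinct members of $T$ differ almost everywhere, so the image of $\alpha$ has component $u$ at $t$ and $0$ elsewhere. The same construction works with $1$ in place of $0$. Since the image of $\theta$ is join-dense and meet-dense in each $\M_t$, the lemma follows.
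\end{proof}

For the rest of this section, let
\[
\B\sub\N\sub\M
\]
be a chain of monotone $\Om$-lattices, each a subalgebra of the next. Assume that $\M$ is complete, that $\N$ is join-dense and meet-dense in $\M$, and that $\N$ is $\kappa$-saturated for some infinite $\kappa>|\B|$. Elements of $\N$, and tuples of them, are called \emph{internal} and are denoted by $u,v,e$. Joins and meets are taken in $\M$. The next two lemmas are a form of the construction of Gehrke, Harding and Venema \cite{ghv}. We include proofs because we need internal parameters.

\begin{lemma}\label{sat}
Let $k\colon\M^\ep\to\M$ be an isotone map given by a term with internal parameters, and let $\cF$ be a filter of $\B^\ep$. If $e$ is internal and $k(\meet\cF)\le e$, then $k(a)\le e$ for some $a\in\cF$. Consequently $k(\meet\cF)=\meet_{a\in\cF}k(a)$. The dual statements hold for ideals.
\end{lemma}

\begin{proof}
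If there is no such $a$, the conditions $v\le a$ (for $a\in\cF$) and $k(v)\not\le e$ are finitely satisfiable by members of $\cF$. By saturation some internal $v$ satisfies them all. But $v\le\meet\cF$ implies $k(v)\le e$, a contradiction. The equation now follows from meet-density of $\N$.
\end{proof}

\begin{lemma}\label{inside}
There is a canonical extension $\B^\sg$ of the lattice $\B$ that is a complete sublattice of $\M$ and has the following property. If $x\in\B^\sg$ and $u\le x\le v$ with $u,v$ internal, then $u\le p\le x\le q\le v$ for some closed $p$ and open $q$ in $\B^\sg$.
\end{lemma}

\begin{proof}
Let $E$ be the set of those $x\in\M$ such that, for all internal $u\le x\le v$, some $a\in\B$ has $u\le a\le v$. Clearly $\B\sub E$. Put
\[
\overline u=\meet\{a\in\B:u\le a\},\qquad v^\circ=\join\{a\in\B:a\le v\}.
\]
By Lemma \ref{sat} for the identity map, some $a\in\B$ has $u\le a\le v$ iff $\overline u\le v$. So by meet-density of $\N$, we have $x\in E$ iff $\overline u\le x$ for every internal $u\le x$. This shows that $E$ is closed under all meets. Dually, $x\in E$ iff $x\le v^\circ$ for every internal $v\ge x$, and $E$ is closed under all joins. The elements $\overline u$ and $v^\circ$ provide the required $p$ and $q$. Since each $x$ is a join and a meet of internal elements, they also show that $E$ is dense over $\B$.

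For compactness, let $\cF$ and $\cI$ be a disjoint filter and ideal of $\B$. The conditions $b\le v$ (for $b\in\cI$) and $a\not\le v$ (for $a\in\cF$) are finitely satisfiable by members of $\cI$, so an internal $v$ satisfies them all. Then $\join\cI\le v$, while $\meet\cF\not\le v$ by Lemma \ref{sat}. Hence $\meet\cF\not\le\join\cI$, and we can take $\B^\sg=E$.
\end{proof}

Let $g$ be a term operation of $\M$ of order type $\ep$, and $f$ its restriction to $\B$. Lemma \ref{sat} gives $g(p)=\meet_{a\ge p}f(a)$ for closed $p$, and dually for open tuples. As $g$ is isotone,
\begin{equation}\label{squeeze}
f\lo(x)\le g(x)\le f\up(x)\qquad\text{for all }x\in(\B^\sg)^\ep.
\end{equation}
The following lemma, which is the main step, determines $g(x)$ exactly. In particular it shows that $\B^\sg$ is closed under $g$.

\begin{lemma}\label{key}
Let the coordinates of $g$ be partitioned into sets $D,F,Z$. Suppose that $g$ preserves directed joins in $D$ and filtered meets in $F$.
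\begin{enumerate}[\rm(1)]
\item If $g$ preserves binary joins in $Z$, then it agrees with $f^{\sharp D}$ on $\B^\sg$.
\item If $g$ preserves binary meets in $Z$, then it agrees with $f^{\flat(D\cup Z)}$ on $\B^\sg$.
\end{enumerate}
In either case, if $F$ is empty then $g$ agrees with $f\lo$ on $\B^\sg$.
\end{lemma}

\begin{proof}
We prove (1). Write tuples as $(x,y,z)$ according to the partition. The internal tuples below $x$ form a directed set with join $x$. So if $x$ is from $\B^\sg$, Lemma \ref{inside} gives
\begin{equation}\label{left}
g(x,y,z)=\join_{u\le x}g(u,y,z)=\join_{p\le x}g(p,y,z)
\end{equation}
for all $y,z$ from $\M$. Dually, if $y$ is from $\B^\sg$, then
\begin{equation}\label{right}
g(x,y,z)=\meet_{v\ge y}g(x,v,z)=\meet_{q\ge y}g(x,q,z)
\end{equation}
for all $x,z$ from $\M$.

Let $p$ be closed and let $q,s$ be open. Use \eqref{left}, then Lemma \ref{sat} with the internal parameter $u$, and then \eqref{left} again:
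\[
g(p,q,s)=\join_{u\le p}\ \join_{b\le q,\,c\le s}g(u,b,c)=\join_{b\le q,\,c\le s}g(p,b,c).
\]
One more application of Lemma \ref{sat} yields
\begin{equation}\label{corner}
g(p,q,s)=\join_{b\le q,\,c\le s}\ \meet_{a\ge p}f(a,b,c).
\end{equation}
The same interchange of joins shows that, for internal $v$,
\begin{equation}\label{openz}
g(p,v,s)=\join_{c\le s}g(p,v,c).
\end{equation}

We claim that for closed $p$, internal $v$, and any $z$ from $\B^\sg$,
\begin{equation}\label{claim}
\join_{r\le z}g(p,v,r)=g(p,v,z)=\meet_{s\ge z}g(p,v,s).
\end{equation}
Both inequalities $\le$ are clear. Let $e$ be any internal upper bound of the left-hand side, and let $\cI$ be the set of tuples $c$ from $\B$ with $g(p,v,c)\le e$. For each closed $r\le z$, Lemma \ref{sat} supplies $a\ge p$ and $c\ge r$ with $g(a,v,c)\le e$, so that $r\le c\in\cI$. Hence $\cI$ is non-empty, and the open tuple $s=\join\cI$ is above $z$. Since $g$ preserves binary joins in $Z$, the set $\cI$ is an ideal. By compactness it contains every $c\le s$. So $g(p,v,s)\le e$ by \eqref{openz}. Thus $e$ is above the right-hand side of \eqref{claim}, and the claim follows by meet-density of $\N$.

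For $y,z$ from $\B^\sg$, equations \eqref{right} and \eqref{claim} now give
\[
g(p,y,z)=\meet_{v\ge y}\ \meet_{s\ge z}g(p,v,s)
=\meet_{s\ge z}g(p,y,s)
=\meet_{q\ge y,\,s\ge z}g(p,q,s).
\]
Substituting \eqref{corner} and taking the join over $p\le x$, we get $g(x,y,z)=f^{\sharp D}(x,y,z)$ by \eqref{left}. This proves (1).

If $F$ is empty, \eqref{left} and the first equation of \eqref{claim} give
\[
g(x,z)=\join_{p\le x,\,r\le z}g(p,r)=f\lo(x,z).
\]
Statement (2) is the order dual of (1), with $D$ and $F$ interchanged. In that case the final assertion holds because $f^{\flat(D\cup Z)}$ is $f\lo$ when $F$ is empty.
\end{proof}

\begin{theorem}\label{agree}
If $g$ has an admissible profile $\tau$, then $g$ agrees with $f^\tau$ on $\B^\sg$. If $\tau$ is lower then $g$ agrees with $f\lo$ there, and if $\tau$ is upper then $g$ agrees with $f\up$.
\end{theorem}

\begin{proof}
Each $g_Q$ is a term operation with restriction $f_Q$, and it preserves directed joins in $D$ and filtered meets in $F$. So the first assertion follows from Lemmas \ref{decomp} and \ref{key} and the definition \eqref{ftau}.

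If $\tau$ is lower, deleting its filtered meet requirements leaves an admissible profile with $F$ empty. For that profile the same lemmas give $g=\join_{Q\in\cQ}(f_Q)\lo\le f\lo$ on $\B^\sg$. Equality holds by \eqref{squeeze}. The upper case is dual.
\end{proof}

\section{Generating varieties closed under canonical extensions}

Different symbols may be treated in different ways in our canonicity theorem. Its last clause records that the operations handled by the method of \cite{ghv} can be included as well. In that clause, the \emph{lower MacNeille extension} from a subalgebra sends $x$ to the join of the values of the operation at the tuples of the subalgebra below $x$. The \emph{upper} one is defined dually.

\begin{theorem}\label{main}
Let $\cS$ be a $\Phi$-class and let $\LL\in\V_\cS$. Suppose that, for each $\f\in\Om$, the operation $k=\f^\LL$ is extended to $\LL^\sg$ according to one of the following clauses.
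\begin{enumerate}[\rm(1)]
\item $\f$ has an admissible profile $\tau$ throughout $\cS^+$, and the extension is $k^\tau$.
\item $\f$ has a lower (upper) profile throughout $\cS^+$, and the extension is $k\lo$ (respectively $k\up$).
\item $k$ is smooth, and the extension is $k\lo=k\up$.
\item For every ultraproduct $P$ of members of $\cS$, the operation $\f^{P^+}$ is the lower (upper) MacNeille extension from the image of $\theta$, and the extension is $k\lo$ (respectively $k\up$).
\end{enumerate}
Then the resulting algebra $\LL^\sg$ belongs to $\V_\cS$ and has $\LL$ as a subalgebra. In particular, if every symbol has an admissible profile throughout $\cS^+$, then $\V_\cS$ is closed under the canonical extensions defined by \eqref{ftau}.
\end{theorem}

\begin{proof}
Binary requirements are equational, so they pass from $\cS^+$ to $\LL$. Hence each of the chosen operations does extend $k$.

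By Birkhoff's theorem there is a surjective homomorphism $h\colon\B\to\LL$, where $\B$ is a subalgebra of a direct product $\A$ of members of $\cS^+$. Take an infinite $\kappa>|\B|$ and a $\kappa$-saturated ultrapower $\N=\A^U$ \cite[\S6.1]{ck}. With $\M$ as in Lemma \ref{product}, we obtain a chain $\B\sub\N\sub\M$ of the kind studied in Section 4, and we regard the lattice $\B^\sg$ as lying in $\M$. Being a direct product of members of $\cS^+$, the algebra $\M$ belongs to $\V_\cS$ and satisfies every profile that holds throughout $\cS^+$.

Fix $\f\in\Om$ and put $f=\f^\B$ and $g=\f^\M$. We claim that there are operations $f^-,f^+$ on $\B^\sg$ such that, for all tuples $x$ from $\B^\sg$,
\begin{equation}\label{bounds}
f^-(x)\le g(x)\le f^+(x),\qquad
h^\sg f^-(x)=\f^{\LL^\sg}(h^\sg x)=h^\sg f^+(x).
\end{equation}
In case (3), take $f\lo$ and $f\up$, and use \eqref{squeeze} and Lemma \ref{natural}. In the other cases let $f^-=f^+$ be the extension of $f$ formed by the rule used for $k$. The equations in \eqref{bounds} again hold by Lemma \ref{natural}. The inequalities hold in cases (1) and (2) by Theorem \ref{agree}. In the lower case of (4), the $t$-th component of $g(x)$ is the join of the elements $\f^{\M_t}(u)$, for tuples $u\le x_t$ from the image of $\theta$. By the proof of Lemma \ref{product}, each such $u$ is the $t$-th component of a tuple $u'\le x$ from $\N$. Lemma \ref{inside} gives a closed $p$ with $u'\le p\le x$, so $g(u')\le g(p)\le f\lo(x)$. Hence $g(x)=f\lo(x)$, using \eqref{squeeze}. The upper case is dual, and the claim is proved.

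Let $\M'$ be the set of those $m\in\M$ for which there are $x,x'\in\B^\sg$ with
\[
x\le m\le x'\quad\text{and}\quad h^\sg x=h^\sg x',
\]
and put $H(m)=h^\sg x$. This is well defined: if $y,y'$ is another such pair for $m$, then $x\le y'$ and $y\le x'$, so $h^\sg x=h^\sg y$. Taking joins and meets of such pairs shows that $\M'$ is a sublattice of $\M$ and that $H\colon\M'\to\LL^\sg$ is a lattice homomorphism. It extends $h^\sg$, so it is surjective.

Finally, let $m$ be a tuple from $\M'$ of the arity of $\f$. Choose tuples $x\le m\le x'$ from $\B^\sg$, in the order of $\M^\ep$, with $h^\sg x=h^\sg x'=H(m)$. By \eqref{bounds},
\[
f^-(x)\le g(x)\le g(m)\le g(x')\le f^+(x'),
\]
and $h^\sg$ sends both ends of this chain to $\f^{\LL^\sg}(H(m))$. So $g(m)\in\M'$ and $H(g(m))=\f^{\LL^\sg}(H(m))$. Thus $\LL^\sg$ is a homomorphic image of a subalgebra of $\M$, and therefore lies in $\V_\cS$.
\end{proof}

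Goldblatt's theorem \cite[Theorem 5.1]{gold20} is a special case of clause (2). Clause (3) places no condition on $\cS$: for \emph{every} $\Phi$-class, $\V_\cS$ contains the canonical extension of each member whose operations are smooth.

\begin{example}
Clause (2) is not subsumed by clause (4). Take the binary operator $f$ of Example \ref{examples} on the real line, with its base of open intervals, and pass to a non-principal ultrapower indexed by $\omega$. Here `internal' means `in the image of $\theta$'. The set $A$ of infinitesimals is topologically open, as is its complement $A'$. So $f(A,A')=\emptyset$, although any internal supersets of $A$ and $A'$ intersect. Thus $f$ is not the upper MacNeille extension. Now let $A''$ be the set of reciprocals of a well-ordered cofinal set of positive hyperintegers. Then $f(\{0\},A'')=X$, although every internal subset of $A''$ is finite. Thus $f$ is not the lower MacNeille extension either.
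\qed
\end{example}

\section{Varieties without completions}

We now show that the conditions on profiles cannot be relaxed. Call a $\Phi$-class a \emph{$\tau$-class} if one distinguished symbol $\f$ has profile $\tau$ throughout $\cS^+$, while each other symbol denotes a complete normal operator throughout $\cS^+$ or a complete normal dual operator throughout $\cS^+$, relative to its order type.

All our counterexamples use one finitely axiomatisable class $\cK$. They exploit the gap in the chain $\omega+\omega^*$, as does the proof by Gehrke and Priestley \cite{gp} that MV-algebras are not canonical. A member $P$ of $\cK$ is a poset that is the disjoint union of a non-empty chain $W$, a reversed copy of $W$, and a three-element chain. The three parts, and the bijection between the first two, are named by relation symbols. Both $X$ and $Y$ are the whole poset, and $xRy$ iff $x\not\ge y$. The stable sets are then just the down-sets. Identifying a down-set of the reversed copy with its complement in $W$, we have
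\[
P^+=C\times C^\partial\times\{0,1,2,3\},
\]
where $C$ is the chain of down-sets of $W$. Write elements as $x=(x_1,x_2,x_3)$. For $l\le 3$ put $c_l=(\emptyset,W,l)$, so that $c_0$ is the least element $0$.

For $A\in C$, let $A^-$ be $A$ with its greatest element removed, if it has one. We use the constants $c_2,c_3$ and the operations
\begin{gather*}
\alpha x=(x_1,W,0),\qquad \beta x=(\emptyset,x_1,0),\qquad \delta x=(x_1^-,W,0),\\
\mu(x,y)=\begin{cases}1&\text{if }x_3+y_3\ge4,\\ 0&\text{otherwise.}\end{cases}
\end{gather*}
These are first-order definable complete normal operators, with $\beta$ of order type $\partial$ and the others isotone. The term $\langle x,y\rangle=\alpha x\lor\beta y$ has the value $(x_1,y_1,0)$.

Let $\tau$ have order type $\ep$, and let $i,j$ be coordinates, possibly equal, with $\{i,j\}$ not covered. Define projections $\pi\colon(P^+)^\ep\to C$ and $\pi'\colon(P^+)^\ep\to C^\partial$ on tuples $\vec x=(x^1,\dots,x^n)$ by
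\[
\pi\vec x=\begin{cases}x^i_1&\text{if }\ep_i=1,\\ x^i_2&\text{if }\ep_i=\partial,\end{cases}
\qquad
\pi'\vec x=\begin{cases}x^j_2&\text{if }\ep_j=1,\\ x^j_1&\text{if }\ep_j=\partial.\end{cases}
\]
Given an isotone map $\gamma\colon C\times C^\partial\to\{0,1,2,3\}$, interpret the distinguished symbol by
\begin{equation}\label{fgamma}
\f(\vec x)=c_{\gamma(\pi\vec x,\,\pi'\vec x)}.
\end{equation}
This operation satisfies every requirement that involves neither $i$ nor $j$, since it depends on no other coordinate. It also satisfies all the binary requirements of $\tau$. Indeed, the set $J$ of such a requirement omits $i$ or $j$, so as a function of the coordinates in $J$ the operation factors through at most one of $\pi,\pi'$. Any isotone map on a chain preserves binary joins and meets.

Let $G(x,y)$ be the term obtained by giving $\f$ the argument $\langle x,y\rangle$ in its isotone coordinates and $\langle y,x\rangle$ in the others. In $P^+$ we have $G(x,y)=c_{\gamma(x_1,y_1)}$.

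We will need one particular lattice. Let $W=\omega+\omega^*$, and let $C_0$ consist of all down-sets of $W$ except $\omega$. Each non-empty member of $C_0$ has a greatest element, and $C_0$ is closed under $A\mapsto A^-$. So
\[
\B=C_0\times C_0^\partial\times\{0,2,3\}
\]
is a sublattice of $P^+$ closed under $\alpha,\beta,\delta,\mu$ and containing $c_2,c_3$. Identify $n<\omega$ with the down-set $\{0,\dots,n-1\}$ and put $b_n=(n,W,0)$.

\begin{theorem}\label{dichotomy}
For any profile $\tau$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\tau$ is admissible.
\item For every $\tau$-class $\cS$, each $\LL\in\V_\cS$ is a subalgebra of a member of $\V_\cS$ whose lattice is the canonical extension of that of $\LL$.
\item For every $\tau$-class $\cS$, each $\LL\in\V_\cS$ is a subalgebra of a complete member of $\V_\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2), and (2) implies (3) trivially. Suppose that $\tau$ is not admissible. Choose $i,j$ occurring in no directed join or filtered meet requirement, with $\{i,j\}$ not covered. Define $\f$ by \eqref{fgamma}, with
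\[
\gamma(A,A')=\begin{cases}
3&\text{if }A\supsetneq A',\\
1&\text{if }A=A'=A^-\ne\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
This map is isotone on $C\times C^\partial$ and first-order definable, so $\cK$ becomes a $\tau$-class. We have $\gamma(A,A)\le1$ for all $A$, and $\gamma(A,A^-)\ge1$ for all $A\ne\emptyset$. Therefore $\V_\cK$ satisfies
\begin{equation}\label{laws}
\delta x\le x,\qquad
\mu(G(x,x),c_2)=0,\qquad
\delta x\le\mu(G(x,\delta x),c_3).
\end{equation}

On $C_0$ the map $\gamma$ never takes the value $1$, so $\B$ is a subalgebra of $P^+$. Identifying $2$ with $3$ in the third factor is a congruence of $\B$. For it is a lattice congruence, the operations $\alpha,\beta,\delta,\f$ ignore third components, and on $\B$ we have $\mu(x,y)=1$ iff both $x_3$ and $y_3$ are non-zero. Let $\LL\in\V_\cK$ be the quotient. In $\LL$ we have $c_2=c_3$, $b_1\ne0$, and $\delta b_{n+1}=b_n$ for all $n$.

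Suppose $\LL$ is a subalgebra of a member of $\V_\cK$ in which the join $z=\join_n b_n$ exists. As $\delta$ is isotone, $\delta z\ge b_n$ for all $n$. So $\delta z=z$ by the first law in \eqref{laws}. The other two laws give
\[
z\le\mu(G(z,z),c_3)=\mu(G(z,z),c_2)=0,
\]
contradicting $b_1\ne0$. Hence (3) fails.
\end{proof}

Some order-reversing operation is needed for (3) to fail. When all operations are isotone, the lattice of ideals of an algebra, with the induced operations, satisfies the same equations as the algebra.

It remains to decide when the two usual extensions suffice. Let $o=\join_{n<\omega}n$ in $C_0^\sg$, and consider the element $w=(o,o,0)$ of $\B^\sg$. By compactness, a closed element of $C_0^\sg$ below $o$ is below some $n$. So for any closed $p\le w$ and open $q\ge w$,
\begin{equation}\label{near}
p\le(n,n+1,0)\quad\text{and}\quad(n+1,n,0)\le q\qquad\text{for all large }n.
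\end{equation}
Also, $z=\join_n b_n$ is open in $\B^\sg$, and the elements of $\B$ below it are just the $b_n$. Thus $\alpha\lo z=\join_n\alpha b_n=(o,W,0)$ and $\beta\lo z=\meet_n\beta b_n=(\emptyset,o,0)$, whence
\begin{equation}\label{zz}
\langle z,z\rangle=w.
\end{equation}

In the next theorem the symbols other than $\f$ are extended as in \cite{gold20}: by the lower extension for operators and the upper extension for dual operators.

\begin{theorem}\label{standard}
A profile $\tau$ is lower if, and only if, the variety of every $\tau$-class is closed under canonical extensions when $\f$ is given its lower extension. The same holds with `upper' in place of `lower'.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{main}(2). Suppose $\tau$ is not lower, and choose $i,j$ occurring in no directed join requirement, with $\{i,j\}$ not covered. Define $\f$ by \eqref{fgamma}, where $\gamma(A,A')$ is $3$ if $A\supseteq A'$ and $0$ otherwise. This $\gamma$ preserves filtered meets, so $\f$ has profile $\tau$. The algebra $\B$ is closed under $\f$, and $\V_\cK$ satisfies $G(x,x)=c_3$.

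In $\B^\sg$ we have $G(z,z)=(\f^\B)\lo(w,\dots,w)$ by \eqref{zz}. By \eqref{near}, any closed tuple below $(w,\dots,w)$ is, for large $n$, below the tuple of arguments of $\f$ in $G(b_n,b_{n+1})$. Since $G(b_n,b_{n+1})=0$, we get $G(z,z)=0\ne c_3$. So $\B^\sg\notin\V_\cK$.

The upper case follows on replacing $(X,Y,R)$ by $(Y,X,R^{-1})$, which dualises the stable set lattice and preserves first-order definability of its operations.
\end{proof}

\begin{example}
The mixed extensions give closure results that neither usual extension can give. On $\cK$ let $f(x,y)$ be $c_3$ if $x_1\not\sub x_2$ and $y_1\supseteq y_2$, and $0$ otherwise. This is isotone, and preserves directed joins in $x$ and filtered meets in $y$. With $f,\alpha,\beta,c_3$ as the additional operations, $\V_\cK$ is therefore closed under the canonical extension provided by Theorem \ref{main}(1). It satisfies
\[
f(1,\langle x,x\rangle)=c_3,\qquad f(\langle x,x\rangle,1)=0.
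\]
But in $\B^\sg$, \eqref{near} gives $f\lo(1,w)=0$ and $f\up(w,1)=c_3$. By \eqref{zz}, the lower extension of $f$ violates the first equation and the upper extension violates the second.
\qed
\end{example}

\begin{example}
The word `complete' cannot be deleted from \cite[Theorem 5.1]{gold20}, even within that paper's setting of isotone normal operations. On $\cK$ define two operations with values in $\{0,1\}$ by
\[
f(x,y)=1\ \text{ iff }\ \emptyset\ne x_1\supseteq y_2\ne W,\qquad
g(x,y)=1\ \text{ iff }\ x_1\supseteq y_2.
\]
Then $f$ is a normal operator, $g$ is a complete normal dual operator, and
\[
g(x,y)\land f(x,1)\land f(1,y)\le f(x,y)
\]
holds throughout $\cK^+$. In $\B^\sg$ we have $g\up(w,w)=1$ and $f\lo(w,w)=0$, by \eqref{near}. Moreover $f\lo(w,1)\ge f(b_1,1)=1$ and $f\lo(1,w)\ge f(1,(\emptyset,W^-,0))=1$. So the inequality fails at $x=y=w$.
\qed
\end{example}

Theorems \ref{dichotomy} and \ref{standard} classify hypotheses on operations, rather than individual classes. A particular class whose operations have no admissible profile may still generate a canonical variety, for instance by clause (3) or (4) of Theorem \ref{main}. We have not characterised all the classes that do.

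\end{document}
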